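\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathfrak F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\title{Spectral convergence in long resonator chains at fixed contrast:\\ scattering resonances, band structure and lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the long-lived scattering resonances of a periodic chain of $n$ cells of resonators in three-dimensional space as $n\to\infty$. We treat the Helmholtz transmission problem at a fixed material contrast, so the chain is many wavelengths long and radiates. For subwavelength resonators of any shape, and away from finitely many frequency windows, the resonances within distance $\gamma_n$ of the real axis are distributed according to the density of guided states of the infinite chain, provided that $n\gamma_n\to\infty$ and $\gamma_n\le\tau n^{-1}\log n$ with $\tau<1$. This is false for $\tau>1$, because a second family of resonances fills the band gaps. We also locate individual resonances. Inside a band they obey a Fabry--P\'erot rule and have widths of order $1/n$. At a non-degenerate band edge on the boundary of the Brillouin zone, the $j$th has width asymptotic to $c_*j^2/n^3$ with $c_*>0$. This proves the cubic law for the quality factors of finite chains.
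\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2010):} 35J05, 35B34, 35P20, 47B35.

\section{Introduction}

Band structures are computed for infinite periodic media, but they are measured on finite samples in open space. Such a sample has no real eigenfrequencies. It has complex scattering resonances, whose imaginary parts are the rates at which its modes radiate. To relate the two descriptions, one must say which resonances approach the Bloch spectrum as the sample grows, how they are distributed and how long they live.

Ammari, Davies and Hiltunen \cite{ADH} studied this question for the capacitance matrix. This Hermitian matrix describes $n$ cells of resonators when the contrast $\delta$ tends to zero with $n$ fixed \cite{ADHrev}. They showed that its density of states converges to that of the infinite array as $n\to\infty$. Taking the limit $\delta\to0$ first makes the whole array smaller than the wavelength and removes radiation. The later convergence results in \cite{ABQU,AFJQU} also concern capacitance models, and it is noted in \cite{AFJQU} that passing to the wave equation needs estimates that are uniform in the number of resonators.

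In this work, we keep $\delta$ fixed and treat the wave equation itself, for chains. At frequency $\omega$, two cells at distance $m$ interact with strength $e^{i\omega m}/m$. This is not summable for real $\omega$, and it grows exponentially in the lower half-plane, where the resonances lie. The theory of asymptotically equivalent matrices used in \cite{ADH} is therefore not available.

Our first result concerns the density of states. For an interval $I$, let
\begin{equation}\label{eq:count}
\N_n(I,\gamma)=\frac1n\,\#\{\text{resonances }\omega:\ \Re\omega\in I,\ \Im\omega\ge-\gamma\},
\end{equation}
and let $\N(I)$ be the number of guided Bloch states per cell with frequency in $I$. We prove that, for each sufficiently small fixed $\delta$,
\begin{equation}\label{eq:main}
\N_n(I,\gamma_n)\to\N(I)\qquad\text{if}\quad n\gamma_n\to\infty,\quad \gamma_n\le\tau\,\frac{\log n}{n},\quad \tau<1
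\end{equation}
(Theorems \ref{thm:dos} and \ref{thm:contrast}). Here $I$ is a subwavelength interval that avoids finitely many exceptional frequencies, and the number and shapes of the resonators in a cell are arbitrary. As $\delta\to0$, the rescaled measure $\N$ tends to the density of states found in \cite{ADH}. The restriction $\tau<1$ is sharp. Every band gap contains about $n/\pi$ resonances per unit frequency at depth $(1+o(1))n^{-1}\log n$ (Theorem \ref{thm:gap}). In particular, the direct analogue of the theorem of \cite{ADH}, with $\gamma$ small but fixed, is false.

We then have pointwise results, which do not need $\delta$ to be small. Inside a band, the resonances satisfy a Fabry--P\'erot condition and their modes are sums of Bloch waves up to boundary layers (Theorem \ref{thm:interior}). At a non-degenerate band edge $\omega_*$ on the boundary of the Brillouin zone, they satisfy
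\begin{equation}\label{eq:cubic}
\Re\omega_{n,j}-\omega_*\sim\frac{\mu\pi^2j^2}{2n^2},\qquad \Im\omega_{n,j}\sim-\frac{c_*j^2}{n^3},
\end{equation}
where $\mu$ is the curvature of the band and $c_*>0$ (Theorem \ref{thm:edge}). No genericity assumption on the ends of the chain is needed. All the hypotheses hold, for example, for a chain of identical high-contrast spheres.

For media in one space dimension, results of this kind follow from transfer matrices \cite{BG,Klopp,Trinh}. In higher dimensions, Sj\"ostrand \cite{Sj} proved a Weyl law for resonances of randomly perturbed potentials. For chains in open space, Fabry--P\'erot approximations have been derived formally from the semi-infinite array \cite{TLP}, following the discovery of near-trapping in long arrays \cite{MN}. The $n^{-3}$ law is well known from computations and model calculations for dielectric particles \cite{Bl} and for atoms, where it is called subradiance \cite{AG,ZM}. We know of no earlier proof of \eqref{eq:main} or \eqref{eq:cubic} for a chain in three-dimensional space.

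The proofs replace the Brillouin zone by a complex contour that avoids the light line. On this contour we apply Jacobi's complementary minor identity, a device familiar for Toeplitz determinants \cite{BW}. The key observation is that a semi-infinite chain always radiates from its end. This makes an energy flux strictly definite, which gives both the solvability of the end problems and the positivity of $c_*$.

Section \ref{sec:model} introduces the model and Section \ref{sec:red} reduces it to a determinant of fixed size. Pointwise convergence is proved in Section \ref{sec:point}, and convergence of the density of states in Section \ref{sec:dos}. Appendix \ref{app} makes the link with the capacitance matrix.

\section{Resonator chain model}\label{sec:model}

Let $Y=(0,1)\times\R^2$ and $D=D_1\cup\dots\cup D_N$. The $D_i$ are bounded $C^{1,s}$ domains with disjoint closures contained in $Y$, and $\R^3\setminus\overline D$ is connected. The finite chain is $\mathcal D_n=\bigcup_{m=0}^{n-1}(D+me_1)$. With wave speed $1$ outside the resonators and $v_b$ inside, we look for outgoing solutions of
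\begin{equation}\label{eq:pde}
\begin{cases}
\Delta u+\omega^2u=0&\text{in }\R^3\setminus\overline{\mathcal D_n},\\
\Delta u+\omega^2v_b^{-2}u=0&\text{in }\mathcal D_n,\\
u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial\mathcal D_n.
\end{cases}
\end{equation}
We put $a=1/\delta$ and $b=1/(\delta v_b^2)$, and assume throughout that $a,b>1$.

Let $\h=L^2(D;\mathbb C^4)$, with inner product $(\cdot,\cdot)$ conjugate-linear in the first argument and bilinear product $x^Ty$. Define $\Theta:H^1(D)\to\h$ and $W:\h\to\h$ by
\[
\Theta u=(\nabla u,u),\qquad W=\diag\big((a-1)I_3,\,-\omega^2(b-1)\big).
\]
Let $G_m=\Theta V_m\Theta^*$, where $V_m:H^1(D)^*\to H^1(D)$ has kernel $e^{i\omega r}/(4\pi r)$ with $r=|x-y+me_1|$. In terms of the sources $\phi_m=-W\Theta[u(\cdot+me_1)]$, problem \eqref{eq:pde} is the Lippmann--Schwinger system
\[
A_n(\omega)\phi=0,\qquad A_n(\omega)=W^{-1}+(G_{m-m'})_{0\le m,m'<n}.
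\]
The \emph{resonances} are the $\omega\ne0$ for which $A_n(\omega)$ is not invertible. They lie in the lower half-plane, and we count them with their multiplicities as characteristic values \cite{GS}. Two analytic Fredholm families are called \emph{equivalent} if, after identity blocks are added, they differ by invertible analytic factors. Equivalent families have the same characteristic values and multiplicities.

\subsection{The symbol}

Let $K(\lambda)=\Theta k(\lambda)\Theta^*$, where $k(\lambda)$ has kernel
\[
\frac1{4\pi}e^{i\lambda(x_1-y_1)}J_0\big(\sqrt{\omega^2-\lambda^2}\,|x_\perp-y_\perp|\big).
\]
This compact operator is entire in $(\lambda,\omega)$. When $-\omega\le\lambda\le\omega$ are real it is an average of plane-wave projections, so $K(\lambda)\ge0$. Sommerfeld's identity gives
\[
G_{\pm m}=\int_0^\infty e^{i\lambda m}K(\pm\lambda)\,ds,\qquad \lambda=\omega+is,\quad m\ge1.
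\]
Indeed, this is the classical formula when $\omega$ is positive imaginary, and both sides are entire in $\omega$. The integrals converge because $\overline D\subset Y$ implies $\|K(\pm\lambda)\|\le Ce^{(1-c)s}$.

We write $z=e^{i\omega}$ and $\zeta=e^{-i\alpha}$, and regard functions of $\zeta$ also as periodic functions of $\alpha$. Summing $\sum_mG_m\zeta^m$ gives the \emph{symbol} $A=W^{-1}+\widehat G$, where
\begin{equation}\label{eq:symbol}
\widehat G(\zeta,\omega)=G_0+\int_0^\infty\left[\frac{\zeta e^{i\lambda}}{1-\zeta e^{i\lambda}}K(\lambda)+\frac{e^{i\lambda}}{\zeta-e^{i\lambda}}K(-\lambda)\right]ds.
\end{equation}
It is analytic off the \emph{inner cut} $z[0,1]$ and the \emph{outer cut} $z^{-1}[1,\infty)$. In the $\alpha$-plane, these run downwards from $-\omega$ and upwards from $\omega$. On any simple closed curve that encloses the inner cut and not the outer cut, the Laurent coefficients of $\widehat G$ are the $G_m$.

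\begin{lem}\label{lem:symbol}
\begin{enumerate}
\item[(a)] We have $A(1/\zeta)=A(\zeta)^T$, and $A$ is a compact perturbation of an invertible operator that does not depend on $\zeta$.
\item[(b)] For real $\omega>0$ and real $\alpha\not\equiv\pm\omega$, the operator $\Im A=(A-A^*)/2i$ equals $\pi\sum K(\alpha')$, summed over all $\alpha'\in\alpha+2\pi\mathbb Z$ with $|\alpha'|<\omega$.
\item[(c)] Let $e_\pm=\Theta e^{\pm i\omega x_1}$ and $\ell_\pm=-\frac1{4\pi}\log(1-z\zeta^{\pm1})$. Then $\widehat G-\ell_+e_+e_-^T-\ell_-e_-e_+^T$ is H\"older continuous of exponent $1/2$ near the branch points, up to either side of the cuts, locally uniformly in $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetry in (a) follows from $G_{-m}=G_m^T$. Modulo compact operators, $A$ equals $\diag((a-1)^{-1}+P,\,-\omega^{-2}(b-1)^{-1})$, where $P\ge0$ is the compression to $D$ of the projection onto gradient fields. For (b), the plane-wave expansion of $\sin(\omega r)/r$ gives $(G_m-G_{-m}^*)/2i=\frac12\int_{-\omega}^\omega e^{i\lambda m}K(\lambda)\,d\lambda$. For (c), replacing $K(\pm\lambda)$ by $K(\pm\omega)$ in \eqref{eq:symbol} produces the two logarithms. What remains are Cauchy integrals of smooth densities that vanish at the branch points, and the Plemelj--Privalov theorem \cite{Mu} applies.
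\end{proof}

We call $\omega_0\in(0,\infty)\setminus\pi\mathbb Z$ \emph{regular} if $A(e^{-i\alpha},\omega_0)^{-1}$ exists and is uniformly bounded for all real $\alpha\not\equiv\pm\omega_0$ with $|\alpha|<\omega_0$. This excludes bound states in the continuum and bands that cross the light line at $\omega_0$.

\begin{lem}\label{lem:branch}
Let $\omega_0$ be regular. For $\omega$ near $\omega_0$ and $\zeta$ in a slit disc of fixed radius about $z$, the symbol is invertible and
\begin{equation}\label{eq:branch}
A^{-1}=A^\flat+\frac{\xi\,\xi'^T}{\ell_--c}+O(|\zeta-z|^{1/2}).
\end{equation}
Here $A^\flat$, $c$ and the non-zero vectors $\xi,\xi'$ depend analytically on $\omega$. The transposed formula holds near $1/z$.
\end{lem}

\begin{proof}
Write $A=A'+\ell_-e_-e_+^T$. The operator
\begin{equation}\label{eq:border}
\begin{pmatrix}A'(z)&e_-\\ e_+^T&0\end{pmatrix}
\end{equation}
is Fredholm of index zero. Let $(x,t)$ lie in its kernel at $\omega_0$, and choose $y$ with $e_+^Ty=1$. Then $A(\zeta)(x+ty/\ell_-)\to0$ as $\alpha\downarrow-\omega_0$. Regularity gives $x=0$, and then $t=0$. So \eqref{eq:border} is invertible near $\omega_0$. Denote its inverse by $\left(\begin{smallmatrix}A^\flat&\xi\\ \xi'^T&c\end{smallmatrix}\right)$, and note that $e_+^T\xi=\xi'^Te_-=1$. Now $A^{-1}$ is the upper left block of the inverse of \eqref{eq:border} with $A'(z)$ replaced by $A'(\zeta)$ and $0$ by $-1/\ell_-$. This gives \eqref{eq:branch}.
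\end{proof}

Consequently, regular frequencies form an open set. Moreover, for a constant $c_0\neq0$, the jump of $A^{-1}$ across the inner cut at $\zeta=ze^{-s}$ is
\begin{equation}\label{eq:jump}
\frac{c_0\,\xi\xi'^T+o(1)}{\log^2s}\qquad\text{as }s\to0.
\end{equation}

\subsection{Guided modes}

Let $\alpha\in[-\pi,\pi]$, and suppose that $\Im\omega>0$ or $|\omega|<|\alpha|$. Then $\widehat G=\Theta(-\Delta_\alpha-\omega^2)^{-1}\Theta^*$, where $\Delta_\alpha$ is the $\alpha$-quasi-periodic Laplacian in $Y$. Hence $u\mapsto v=-W\Theta u$ maps the square-integrable $\alpha$-quasi-periodic modes of the infinite chain bijectively onto $\ker A$. This eigenvalue problem is self-adjoint and non-negative in $L^2(Y,\mathfrak b\,dx)$, where $\mathfrak b=b$ in $D$ and $\mathfrak b=1$ elsewhere. In particular, $A$ is invertible at these points unless $\omega$ is real.

The modes with $0<\omega<|\alpha|$ are the \emph{guided modes}. By analytic perturbation theory \cite{Kato}, they locally form analytic branches $\omega_l(\alpha)$ with orthonormal analytic modes $u_l(\alpha)$. The band structure is even in $\alpha$. The density of guided states is
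\[
\N(I)=\frac1{2\pi}\int_{-\pi}^\pi\#\{l:\omega_l(\alpha)\in I\}\,d\alpha.
\]
Differentiating $A$ in $\omega$, and then the identity $A(\alpha,\omega_l(\alpha))v_l(\alpha)=0$ in $\alpha$, we find for two modes with the same $(\alpha,\omega)$ that
\begin{equation}\label{eq:velocity}
(v_k,\partial_\omega A\,v_l)=2\omega\int_Y\mathfrak b\,\overline{u_k}u_l=2\omega\,\delta_{kl},\qquad (v_k,\partial_\alpha A\,v_l)=-2\omega\,\omega_l'(\alpha)\,\delta_{kl}.
\end{equation}

A regular frequency carries finitely many guided modes, by Lemma \ref{lem:branch} and the analytic Fredholm theorem. So no branch through it is constant. We call the frequency \emph{critical} if one of these modes has $\omega_l'(\alpha)=0$. A compact interval of regular frequencies contains finitely many critical ones, and $\N$ has no atoms there.

\section{Reduction to a finite-dimensional problem}\label{sec:red}

Throughout this section $\omega_0$ is regular and $U$ is a small complex neighbourhood of $\omega_0$, which we shrink when necessary. We set
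\[
\Sigma_n=\Big\{|\Im\omega|\le\frac{\log n}{n}\Big\},\qquad \eps_n(\omega)=\frac{e^{n|\Im\omega|}}{n\log^2n},
\]
so that $\eps_n\le\log^{-2}n$ on $\Sigma_n$.

\subsection{Bloch waves and flux}

Choose $\epsilon>0$ so small that two conditions hold in the strip $|\Im\alpha|\le2\epsilon$ at $\omega_0$. First, the cuts lie well inside the discs of Lemma \ref{lem:branch}. Second, $A$ is invertible except at the guided modes. Let $Q$ be a union of disjoint discs of radius at most $\epsilon/2$ centred at these real values of $\alpha$. Let $\Gamma$ be a smooth periodic graph in $|\Im\alpha|\le\epsilon$ that follows the line $\Im\alpha=\epsilon$, except for a short dip below the point $\omega_0$.

In the $\zeta$-plane, $\Gamma$ encloses $Q$ and the inner cut, but not the outer cut. For $\omega\in U$ this remains true, and all poles of $A^{-1}$ in the strip lie in $Q$.

Write $L^2(\Gamma;\h)=\HH_+\oplus\HH_-$, with Cauchy projections $P_\pm$. Functions in $\HH_+$ are analytic inside $\Gamma$. Functions in $\HH_-$ are analytic outside $\Gamma$ and vanish at infinity. By Lemma \ref{lem:symbol}(a), the commutator of $P_\pm$ with $A^{-1}$ is compact. Therefore
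\[
T_\pm=P_\pm A^{-1}|_{\HH_\pm}
\]
are Fredholm operators with opposite indices. They are analytic in $\omega\in U$.

Let $\Pi$ be the Cauchy projection on $\partial Q$ that takes the principal part of a meromorphic function of $\zeta$. Define the space of \emph{Bloch waves}
\[
\B(\omega)=\{\Pi(A^{-1}f): f\text{ analytic in }Q\}\subset\HH_-.
\]
It consists of the rational functions $\beta$ that vanish at infinity, have poles only in $Q$, and for which $A\beta$ is analytic in $Q$. It is the range of the analytic finite-rank projection $\Pi A^{-1}(I-\Pi)A$. So it has constant dimension $d$ and an analytic basis. The shift $S\beta=\Pi(\zeta\beta)$ acts on $\B$. Its eigenvectors are $v/(\zeta-\zeta_0)$ with $v\in\ker A(\zeta_0)$, and the eigenvalue is $\zeta_0$.

For real $\omega$ and $\beta\in\B$, define the \emph{flux}
\[
\F(\beta)=-\frac1{2\pi i}\oint_{\partial Q}\big(\beta(\bar\alpha),A(\alpha)\beta(\alpha)\big)\,d\alpha.
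\]
By Lemma \ref{lem:symbol}(b), $A(\bar\alpha)=A(\alpha)^*$ on $Q$. So $\F$ is a Hermitian form, continuous in $\omega$. The integral does not change if an analytic function is added to $\beta$, because $A\beta$ is analytic. It also does not change if $\beta$ is multiplied by $\zeta$. Hence $\F(S\beta)=\F(\beta)$. By \eqref{eq:velocity}, the eigenvectors belonging to guided modes are $\F$-orthogonal, and
\begin{equation}\label{eq:fluxmode}
\F\big(v_l/(\zeta-e^{-i\alpha})\big)=2\omega\,\omega_l'(\alpha).
\end{equation}

\subsection{Semi-infinite chains}

A \emph{left-end solution} is a function $\phi=A^{-1}f_-$ with $f_-\in\HH_-$ and $\beta:=T_-f_-\in\B$. Its Taylor coefficients at $0$ solve the equations of the chain that occupies the cells $m\ge0$. A \emph{right-end solution} is a function $\phi=A^{-1}f_+$ with $f_+\in\ker T_+$. It corresponds to the cells $m<0$, and we set $\beta=\Pi\phi$. Let $\LL,\RR\subset\B$ be the spaces of Bloch parts $\beta$ of left-end and right-end solutions.

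\begin{lem}\label{lem:flux}
Let $\omega=\omega_0$. Every non-zero left-end solution has $\F(\beta)<0$, and every non-zero right-end solution has $\F(\beta)>0$. Moreover, $T_-$ is injective, $T_+$ is surjective, and
\[
\B+\Ran T_-=\HH_-,\qquad \B=\LL\oplus\RR.
\]
\end{lem}

\begin{proof}
Let $\phi$ be a left-end solution, so that $\phi-\beta\in\HH_+$. The identity $A\phi=f_-$ continues $\phi$ and $f_-$ across $\Gamma$. It shows that $\phi$ is analytic in $|\zeta|<1$ and $f_-$ is analytic in $|\zeta|>1$. Thus
\[
\Psi(\alpha)=\big(\phi(\bar\alpha),A(\alpha)\phi(\alpha)\big)
\]
is analytic for $\Im\alpha>0$ and tends to zero as $\Im\alpha\to\infty$. On the real axis it has poles at the guided modes. At the branch points it grows at most logarithmically, by Lemmas \ref{lem:symbol} and \ref{lem:branch}.

The integral of $\Psi$ over one period, passing above the poles, is therefore zero. Near the poles $\Psi$ is real on the real axis, so they contribute $-\pi\sum\operatorname{Res}\Psi=\pi\F(\beta)$ to the imaginary part of this integral. Lemma \ref{lem:symbol}(b) now gives
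\begin{equation}\label{eq:balance}
\F(\beta)=-\int_{-\omega}^{\omega}\big(\phi(\alpha),K(\alpha)\phi(\alpha)\big)\,d\alpha\le0.
\end{equation}

Suppose that equality holds. Since $K(\alpha)\ge0$, the function $K(\alpha)\phi(\alpha)$ vanishes on $(-\omega,\omega)$. By analyticity it vanishes for $\Im\alpha<0$. Move $\Gamma$ so that it leaves the poles of $\phi$ outside, which is allowed because $A\phi$ is analytic there. Applying the Cauchy projection to \eqref{eq:symbol} gives, in the variable $\zeta$,
\[
f_-(\zeta)=P_-(A\phi)=\int_0^\infty\frac{e^{i\lambda}}{\zeta-e^{i\lambda}}K(-\lambda)\phi(e^{i\lambda})\,ds=0.
\]
Hence $\phi=0$.

For a right-end solution, $\Psi$ is analytic in $\Im\alpha<0$, so \eqref{eq:balance} holds with the opposite sign. In the case of equality, $f_+=\int_0^\infty(1-\zeta e^{i\lambda})^{-1}K(\lambda)\phi(e^{-i\lambda})\,ds=0$.

In particular, solutions are determined by their Bloch parts and $T_-$ is injective. Let $q=\operatorname{ind}T_+=\operatorname{codim}\Ran T_-$. Since $\LL=\B\cap\Ran T_-$, we have $\dim\LL\ge d-q$, with equality only if $\B+\Ran T_-=\HH_-$. Also $\dim\RR=\dim\ker T_+\ge q$, with equality only if $T_+$ is surjective. The signs of $\F$ give $\LL\cap\RR=\{0\}$, so both equalities hold.
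\end{proof}

\subsection{Finite chains}

The next result is the main technical step. It replaces the chain by a transfer matrix of fixed size with almost separated boundary conditions.

\begin{prop}\label{prop:red}
Fix an analytic basis of $\B(\omega)$. There are analytic matrices $L,R$ on $U$ whose columns are bases of $\LL,\RR$. For large $n$, there are analytic $d\times d$ matrices
\[
X_n=(L,0)+O(\eps_n),\qquad X_n'=(0,R)+O(\eps_n)
\]
on $U\cap\Sigma_n$ such that the resonances there, with multiplicities, are the zeros of
\[
F_n(\omega)=\det(X_n-S^nX_n').
\]
\end{prop}

\begin{proof}
Identify $(\phi_m)$ with $\sum_m\phi_m\zeta^m\in\mathcal P_n$, the space of polynomials of degree less than $n$. Then $L^2(\Gamma;\h)=\HH_-\oplus\mathcal P_n\oplus\zeta^n\HH_+$, and $A_n$ is the compression of $A$ to $\mathcal P_n$. The map
\[
(\phi,f_-,f_+)\mapsto A\phi-f_--\zeta^nf_+
\]
is block triangular, with diagonal blocks $A_n$ and $-I$. After multiplication by $A^{-1}$ it is again block triangular. This shows that $A_n$ is equivalent to
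\begin{equation}\label{eq:jacobi}
\begin{pmatrix}T_-&P_-\zeta^nA^{-1}\\ P_+\zeta^{-n}A^{-1}&T_+\end{pmatrix}\quad\text{on }\HH_-\oplus\HH_+,
\end{equation}
and the kernels are related by $\phi=A^{-1}(f_-+\zeta^nf_+)$.

In the Cauchy integral for $P_-(\zeta^nA^{-1}f_+)$, contract $\Gamma$ to the circle $|\zeta|=e^{-2\epsilon}$. We pick up the poles in $Q$ and the two sides of the inner cut. These paths are at a positive distance from $\Gamma$, so $f_+$ is bounded on them by $C\|f_+\|$. By \eqref{eq:jump}, the cut contributes at most $C|z|^n\int_0^{c}e^{-ns}\log^{-2}s\,ds=O(\eps_n)$, and the circle contributes less. For the other off-diagonal block we expand $\Gamma$, and meet only the outer cut. Thus
\begin{equation}\label{eq:blocks}
P_-\zeta^nA^{-1}=S^n\Pi A^{-1}+\E_n,\qquad P_+\zeta^{-n}A^{-1}=\E_n',\qquad \|\E_n\|+\|\E_n'\|\le C\eps_n.
\end{equation}

Introduce a further unknown $\beta\in\B$. Then \eqref{eq:jacobi} is equivalent to the system
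\begin{gather}
T_-f_-+\beta+\E_nf_+=0,\qquad T_+f_++\E_n'f_-=0,\label{eq:sys}\\
\beta-S^n\beta'=0,\qquad\text{where }\beta'=\Pi A^{-1}f_+.\label{eq:match}
\end{gather}
Without $\E_n$ and $\E_n'$, the operator in \eqref{eq:sys} is surjective at $\omega_0$ by Lemma \ref{lem:flux}. Its kernel has dimension $d$ and is mapped bijectively onto $\LL\times\RR$ by $(\beta,\beta')$.

Append $d$ fixed linear functionals that make this operator invertible, each depending either on $(f_-,\beta)$ or on $f_+$. Invertibility persists for $\omega\in U$, and also after $\E_n$ and $\E_n'$ are restored, once $\eps_n$ is small. The inverse provides an analytic basis of the solutions of \eqref{eq:sys}, within $O(\eps_n)$ of the unperturbed basis. Let $X_n$ and $X_n'$ be the matrices of its components $\beta$ and $\beta'$. Eliminating \eqref{eq:sys} leaves $X_n-S^nX_n'$ in \eqref{eq:match}.
\end{proof}

\section{Pointwise convergence and discrete band structure}\label{sec:point}

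\subsection{The interior of a band}

Let $\omega_0$ be regular and not critical. Inverting the branches through $\omega_0$ gives analytic quasi-periodicities $\pm\alpha_1(\omega),\dots,\pm\alpha_p(\omega)$ with $\alpha_l'>0$, and kernel vectors $v_l^\pm$. By \eqref{eq:velocity}, the form $(v,\partial_\alpha Av)$ is non-degenerate on each kernel. So there are no Jordan chains, and these modes give an analytic basis of $\B$.

By \eqref{eq:fluxmode}, we can scale this basis so that, in coordinates $(x,y)\in\mathbb C^p\times\mathbb C^p$,
\[
S=\diag(e^{-i\boldsymbol\alpha},e^{i\boldsymbol\alpha}),\qquad \F=|x|^2-|y|^2\ \text{ at }\omega_0,
\]
where $\boldsymbol\alpha=\diag(\alpha_l)$. Lemma \ref{lem:flux} then gives
\[
\LL=\{x=r_Ly\},\qquad\RR=\{y=r_Rx\},\qquad\|r_L\|,\|r_R\|<1\quad\text{on }U.
\]
The analytic matrices $r_L,r_R$ are the \emph{reflection matrices} of the two ends.

\begin{thm}\label{thm:interior}
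Let $\omega_0$ be regular and not critical. There are an interval $I$ centred at $\omega_0$ and constants $c,C>0$ such that the following holds, for large $n$, for the resonances in $\Sigma_n$ with $\Re\omega\in I$.
\begin{enumerate}
\item[(a)] They satisfy $\Im\omega\le-c/n$. If $p=0$, there are none.
\item[(b)] Suppose that $p\ge1$ and $\det(r_Lr_R)(\omega_0)\ne0$. Then they satisfy $\Im\omega\ge-C/n$, and $n\N(I')+O(1)$ of them have real part in any given subinterval $I'$. Each mode can be normalised so that
\begin{equation}\label{eq:mode}
\phi_m=\sum_{l,\pm}c_l^\pm v_l^\pm e^{\pm i\alpha_l(\omega)m}+O\Big(\frac1{m+1}+\frac1{n-m}\Big),\qquad\sum_{l,\pm}|c_l^\pm|^2=1.
\end{equation}
\item[(c)] If in addition $p=1$, they are simple. They correspond one-to-one, with error $o(n^{-2})$, to the solutions of $r_L(\omega)r_R(\omega)e^{2in\alpha_1(\omega)}=1$. In particular,
\[
\Im\omega=\frac{\log|r_Lr_R|}{2n\alpha_1'}\Big|_{\Re\omega}+O(n^{-2}).
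\]
\end{enumerate}
\end{thm}

\begin{proof}
Write $\beta=(x,y)$ and $\beta'=(x',y')$. The solutions of \eqref{eq:sys} form a graph $(x,y')=r_n(y,x')$, where $r_n=\diag(r_L,r_R)+O(\eps_n)$. Equation \eqref{eq:match} reads $(y,x')=\Phi_n(x,y')$, where
\[
\Phi_n=\begin{pmatrix}0&e^{in\boldsymbol\alpha}\\ e^{in\boldsymbol\alpha}&0\end{pmatrix}.
\]
So the resonances are the zeros of $f_n=\det(I-r_n\Phi_n)$. For $\Im\omega\ge-c/n$ we have $\|r_n\Phi_n\|\le1-c$, which proves (a).

Under the hypothesis of (b), $r_n^{-1}$ is bounded. For $\Im\omega\le-C/n$ we then have $\|(r_n\Phi_n)^{-1}\|\le1/2$, so there are no zeros. We apply the argument principle on $I'-i[0,C/n]$. The argument of $f_n$ changes by $O(1)$ on the top side. On the bottom side it changes as that of $\det\Phi_n$ up to $O(1)$, that is, by $2n\sum_l\int_{I'}\alpha_l'+O(1)=2\pi n\N(I')+O(1)$. For real $\omega_1$, the functions $w\mapsto f_n(\omega_1+w/n)$ are locally bounded, and bounded away from zero at $w=0$. By Jensen's formula, the vertical sides contribute $O(1)$, with indentations at any zeros.

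For the modes, $\phi_m$ is the $m$th Laurent coefficient of $A^{-1}f_-+\zeta^nA^{-1}f_+$. Expand $\Gamma$ in the first term and contract it in the second, as in \eqref{eq:blocks}. The residues give the sum in \eqref{eq:mode}, with coefficients of size comparable to $|\beta'|$, and the cuts give the remainder. Here $\|f_\pm\|\le C(|\beta|+|\beta'|)\le C|\beta'|$, since $S^n$ is bounded.

If $p=1$, then $f_n=1-r_Lr_Re^{2in\alpha_1}+o(1/n)$ for $|\Im\omega|\le C/n$. Part (c) follows from Rouch\'e's theorem.
\end{proof}

The remainder in \eqref{eq:mode} is bounded in $\ell^2$, whereas the sum has norm of order $\sqrt n$. So the truncated Floquet transform of a mode concentrates at $\pm\Re\alpha_l(\omega)$. This justifies, for the radiating chain, the reconstruction of bands from finite samples used in \cite{ADH}.

\subsection{Band edges}

\begin{thm}\label{thm:edge}
Let $\omega_*$ be regular. Suppose that it carries exactly one guided mode, that this mode has $\alpha=\pi$, and that its branch satisfies $\mu=\omega_1''(\pi)\ne0$. Then there are $c_*,\eta>0$ with the following property. For large $n$, the resonances in $\Sigma_n$ with $|\Re\omega-\omega_*|<\eta$ are simple and can be labelled $\omega_{n,1},\omega_{n,2},\dots$ so that, uniformly in $j$,
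\[
\Re\omega_{n,j}=\omega_*+\frac{\mu\pi^2j^2}{2n^2}\Big(1+O\Big(\frac1n+\frac{j^2}{n^2}\Big)\Big),\qquad
\Im\omega_{n,j}=-\frac{c_*j^2}{n^3}\Big(1+O\Big(\frac1n+\frac{j^2}{n^2}\Big)\Big).
\]
\end{thm}

\begin{proof}
By \eqref{eq:velocity} and a Schur complement, $A$ is equivalent near $(\pi,\omega_*)$ to the scalar $\omega-\omega_1(\alpha)$. The branch is even about $\pi$, so $\omega=\omega_1(\pi+\theta)$ makes $\theta^2$ an analytic coordinate near $\omega_*$. Thus $d=2$, and $S$ has eigenvalues $-e^{\pm i\theta}$. With $Z=-S-\cos\theta$, we have
\[
(-S)^n=\cos n\theta+\frac{\sin n\theta}{\sin\theta}\,Z.
\]

At $\omega_*$, the matrix $Z$ is nilpotent and non-zero, since $S$ has only one eigenvector $e$. By \eqref{eq:fluxmode}, $\F(e)=0$. So $e$ lies in neither $\LL$ nor $\RR$, and both spaces are lines. Hence $ZR$ is a non-zero multiple of $e$, and $\det(L,ZR)\ne0$. Put
\[
\sigma(\omega)=\frac{\det(L,R)}{\det(L,ZR)},\qquad\sigma_*=\sigma(\omega_*).
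\]
We claim that $\sigma_*\notin\R$. At $\omega_*$, the matrix $I+tZ$ preserves $\F$ for integer $t$, because it equals $(-S)^t$. The identity is polynomial in $t$, so it holds for all real $t$. But $I-\sigma_*Z$ maps $\RR$ onto $\LL$, and $\F$ has opposite signs on these lines. This proves the claim.

For $2\times2$ matrices, $\det(X-MX')=\det X+\det M\det X'-\operatorname{tr}(\operatorname{adj}(X)MX')$. Here $\det S=1$, while $\det X_n$ and $\det X_n'$ are $O(\eps_n)$. After division by a non-vanishing factor, $F_n=0$ becomes
\begin{equation}\label{eq:edge}
\frac{\sin n\theta}{\sin\theta}+\big(\sigma+O(\eps_n)\big)\cos n\theta=O(\eps_n),
\end{equation}
with errors that are analytic in $\omega$.

For small $\theta$, this forces $n\theta=\pi j+O(|\theta|)$ for an integer $j$. The case $j=0$ would give $\theta=0$, which is not a solution. Since $\pm\theta$ give the same $\omega$, we may take $j\ge1$. Conversely, for small $j/n$, Rouch\'e's theorem gives exactly one solution in $|n\theta-\pi j|<1$. At this solution $\Im\omega=O(1/n)$, so $\eps_n=O(1/n)$. Then \eqref{eq:edge} gives $n\theta-\pi j=-\sigma_*\theta+O(|\theta|^3+|\theta|/n)$, that is,
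\[
\theta=\frac{\pi j}{n+\sigma_*}+O\Big(\frac{j^3}{n^4}+\frac j{n^3}\Big).
\]
Substituting in the real analytic even function $\omega_1(\pi+\theta)$ gives both formulas, with $c_*=\pi^2\mu\Im\sigma_*\ne0$. Resonances lie in the lower half-plane, so $c_*>0$.
\end{proof}

\section{Resonance distribution and essential spectral convergence}\label{sec:dos}

\subsection{Density of states}

We first show that resonances cannot concentrate at a regular frequency, even if it is critical or the reflection matrices are singular there.

\begin{lem}\label{lem:noatom}
If $\omega_0$ is regular and $\tau<1$, then
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\N_n\big([\omega_0-\eta,\omega_0+\eta],\,\tau n^{-1}\log n\big)=0.
\]
\end{lem}

\begin{proof}
Let $\Lambda(\omega)=\frac1{2\pi}\int_0^{2\pi}\log|\det(S-e^{it})|\,dt$. This is the sum of $\log^+|\zeta|$ over the eigenvalues $\zeta$ of $S$. It is continuous and subharmonic, so its Riesz measure $\nu$ has no atoms. Let $M_n=\det(I+S^{n*}S^n)^{1/2}$. Then $M_n^2$ is the sum of the squared Hilbert--Schmidt norms of the exterior powers of $S^n$. Putting these powers in triangular form gives $e^{n\Lambda}\le M_n\le n^Ce^{n\Lambda}$.

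We have $F_n=\det\left(\begin{smallmatrix}X_n&S^n\\ X_n'&I\end{smallmatrix}\right)$. The two block columns span volumes comparable to $1$ and to $M_n$, so $|F_n|\le CM_n$. Now let $\omega$ be real. By Lemma \ref{lem:flux} and continuity, the form $\F(\beta')-\F(\beta)$ is uniformly positive definite on the span of the first block column. It vanishes on the span of the second. The angle between the two spans is therefore bounded below, and $|F_n|\ge cM_n$.

Apply Jensen's formula to $F_n$ and to $\Lambda$ on the disc of radius $\gamma=n^{-1}\log n$ about a real point $x$. For the zeros $\omega_j$ of $F_n$, we obtain
\[
\sum_j\log^+\frac{\gamma}{|x-\omega_j|}\le C\log n+n\int\log^+\frac{\gamma}{|x-y|}\,d\nu(y).
\]
Integrate over $|x-\omega_0|<2\eta$. Each resonance to be counted contributes at least $c_\tau\gamma$ to the left side. The right side is at most $Cn\gamma\,(\eta+\nu\{|y-\omega_0|<3\eta\})$, which proves the lemma.
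\end{proof}

We call a compact interval of regular frequencies \emph{reflecting} if $\det(r_Lr_R)$ does not vanish identically near any of its non-critical points with $p\ge1$.

\begin{thm}\label{thm:dos}
Let $I$ be reflecting and $\tau<1$. If $n\gamma_n\to\infty$ and $\gamma_n\le\tau n^{-1}\log n$, then $\N_n(I',\gamma_n)\to\N(I')$ for every subinterval $I'\subset I$.
\end{thm}

\begin{proof}
Remove from $I'$ small neighbourhoods of the critical frequencies, and then of the finitely many remaining zeros of $\det(r_Lr_R)$. The rest is covered by finitely many intervals on which Theorem \ref{thm:interior} gives the count. By Lemma \ref{lem:noatom}, and because $\N$ has no atoms in $I$, the removed part contributes arbitrarily little to both sides.
\end{proof}

\subsection{Resonances in band gaps}

The next result shows that the depth $n^{-1}\log n$ cannot be exceeded.

\begin{thm}\label{thm:gap}
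Let $I$ be a compact interval of regular frequencies that carry no guided modes, so that $\N(I)=0$. For large $n$, there are no resonances in $\Sigma_n$ with $\Re\omega\in I$. However, for every $\tau>1$,
\[
\liminf_{n\to\infty}\N_n(I,\tau n^{-1}\log n)\ge\frac{|I|}{\pi}.
\]
\end{thm}

\begin{proof}
The first statement is Theorem \ref{thm:interior}(a). For the second, it suffices to work near one point $\omega_0\in I$. Here $\B=\{0\}$, so $T_\pm$ are invertible on $U$. By \eqref{eq:jacobi}, the resonances in $U$ are the characteristic values of $I-T_-^{-1}\E_nT_+^{-1}\E_n'$.

Inserting \eqref{eq:jump} in the cut integrals gives, in operator norm and uniformly on $U$,
\[
\E_nf_+=\frac{c_1z^n}{n\log^2n}\Big(\frac{\xi\,\xi'^Tf_+(z)}{\zeta-z}+o(1)\Big),\qquad
\E_n'f_-=\frac{c_2z^n}{n\log^2n}\Big(\frac{\xi'\xi^Tf_-(1/z)}{1-z\zeta}+o(1)\Big).
\]
The factors $c_1,c_2$ are analytic and do not vanish. So $T_-^{-1}\E_nT_+^{-1}\E_n'$ equals $w=z^{2n}/(n^2\log^4n)$ times a rank-one operator, up to $o(|w|)$. The trace of this rank-one operator is $g=c_1c_2g_Lg_R$, where
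\[
g_L=\xi^T\Big(T_-^{-1}\frac{\xi}{\zeta-z}\Big)(1/z),\qquad g_R=\xi'^T\Big(T_+^{-1}\frac{\xi'}{1-z\zeta}\Big)(z).
\]

We show that $g\not\equiv0$, using positivity at imaginary frequencies in the manner of \cite{LP}. When $\Im\omega>0$, we may move $\Gamma$ to the unit circle, where $A$ is invertible. The operators \eqref{eq:border} and $T_\pm$ then form analytic Fredholm families on the whole upper half-plane. Hence $g_L$ and $g_R$ continue meromorphically to it.

Take $\omega$ positive imaginary and not a pole of the inverse of \eqref{eq:border}. Then $0<z<1$, and $\xi,\xi'$ are real and non-zero. Also $W>0$ and $\widehat G\ge0$, so $T_\pm$ are positive definite. With $h=\xi/(\zeta-z)$ and normalised measure on the circle, Cauchy's formula gives $g_L=z\,(h,T_-^{-1}h)_{L^2}>0$. In the same way $g_R>0$. So $g$ has only isolated zeros in $U$.

Where $w$ is bounded, a Schur complement reduces the resonance condition to $1-wg(\omega)+o(1)=0$. On a compact interval where $g\ne0$, Rouch\'e's theorem gives a solution near each solution of $e^{2in\omega}g(\omega)=n^2\log^4n$. These have spacing $(1+o(1))\pi/n$ and satisfy
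\[
\Im\omega=-\frac{\log n+2\log\log n+O(1)}{n}.\qedhere
\]
\end{proof}

\subsection{High-contrast chains}

We now verify the hypotheses in the setting of \cite{ADH}. Let $\widehat C^\alpha$ be the quasi-periodic capacitance matrix, with the sign that makes it positive. Let $\widehat\omega_l(\alpha)^2$, for $l=1,\dots,N$, be the eigenvalues of $\mathcal C^\alpha=\diag(v_b^2/|D_i|)\,\widehat C^\alpha$. By Lemma \ref{lem:cap}, they have limits $\widehat\omega_l(0)^2$ as $\alpha\to0$. Define $\widehat\N$ in the same way as $\N$, with $\widehat\omega_l\ge0$ in place of $\omega_l$. Up to normalisation, this is the limiting density of states in \cite{ADH}.

\begin{thm}\label{thm:contrast}
Let $\widehat I\subset(0,\infty)$ be a compact interval that contains none of the numbers $\widehat\omega_l(0)$. There is $\delta_0>0$ such that, for each fixed $\delta<\delta_0$, the interval $I=\sqrt\delta\,\widehat I$ is regular and reflecting. In particular, \eqref{eq:main} holds. As $\delta\to0$, the measures $\N(\sqrt\delta\,\cdot)$ converge weakly to $\widehat\N$ on the interior of $\widehat I$.

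If $N=1$ and $D$ is symmetric about the plane $x_1=1/2$, then $\widehat I$ may be any compact interval in $(0,\infty)$. In this case $p\le1$ on $I$. The only possible critical frequency in $I$ is the top of the band, and Theorem \ref{thm:edge} applies to it.
\end{thm}

\begin{proof}
Choose a real $\kappa_1$ above all the bands $\widehat\omega_l$. Choose a compact set $\mathcal K\subset\{|\Im\kappa|<\Re\kappa\}$ that avoids the points $\widehat\omega_l(0)$. We require that its interior contain $\widehat I$ and $\kappa_1$, and that the part of its interior in the lower half-plane be connected. A thin rectangle with small discs removed will do. Let $\alpha_0$ be given by Lemma \ref{lem:cap}, and let $\delta$ be small.

Lemma \ref{lem:cap}(a) shows that all real frequencies in $\sqrt\delta\,\mathcal K$ are regular, and that their guided modes have $|\alpha|>\alpha_0$. By Lemma \ref{lem:cap}(b) and Rouch\'e's theorem, the guided frequencies divided by $\sqrt\delta$ converge to the $\widehat\omega_l(\alpha)$, with multiplicities. This gives the weak convergence. It also shows that $\sqrt\delta\,\kappa_1$ carries no guided mode.

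To prove that $I$ is reflecting, we continue analytically from this gap through the lower half-plane. Let $\Gamma_0$ be the periodic graph $\alpha=t+i\chi(t)$. Here $\chi$ is smooth and supported in $|t|<\alpha_0/2$, with $|\chi|\le\alpha_0/2$ and $\chi(t)=-t$ for $|t|\le\alpha_0/8$. This curve separates the two cuts for all $\omega\in\sqrt\delta\,\mathcal K$.

Let $\Omega$ be the union of a small disc about $\sqrt\delta\,\kappa_1$ and the part of the interior of $\sqrt\delta\,\mathcal K$ in the lower half-plane. For $\omega\in\Omega$, the symbol is invertible on $\Gamma_0$. This follows from Lemma \ref{lem:cap}(a) where $|t|\le\alpha_0/2$, and from self-adjointness and the choice of $\kappa_1$ elsewhere. So the operators $T_\pm^0$ defined on $\Gamma_0$ are analytic Fredholm families on the connected set $\Omega$, with opposite indices.

An identity $A\phi=f_\pm$ continues solutions across any region where $A$ is invertible. At $\omega=\sqrt\delta\,\kappa_1$, an element of $\ker T_\pm^0$ therefore gives an end solution on $\Gamma$ with $\beta=0$, and it vanishes by Lemma \ref{lem:flux}. Thus both $T_\pm^0$ are invertible at this point, and hence on $\Omega$ outside a discrete set.

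Now let $\omega\in\Omega$ be close to a non-critical $\omega_0\in I$, and suppose that $r_L(\omega)y=0$ with $y\ne0$. The left-end solution with Bloch part $(0,y)$ has its poles at points $e^{i\alpha_l(\omega)}$. Since $\Im\alpha_l(\omega)<0$, these lie outside the unit circle, and so outside $\Gamma_0$. Between $\Gamma$ and $\Gamma_0$ there are no cuts, and $A^{-1}$ has no poles other than those in $Q$. The solution therefore gives a non-zero element of $\ker T_-^0$. Likewise, a null vector of $r_R(\omega)$ gives a non-zero element of $\ker T_+^0$. So $\det(r_Lr_R)\not\equiv0$, and $I$ is reflecting.

When $N=1$, we have $\widehat\omega_1(0)=0$. The convergence in Lemma \ref{lem:cap}(b) is analytic, so $\omega_1/\sqrt\delta\to\widehat\omega_1$ in $C^2$ on $[\alpha_0,2\pi-\alpha_0]$. Both functions are even about $\pi$, and the last assertions follow from Lemma \ref{lem:mono}.
\end{proof}

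\section{Concluding remarks}

We have related the scattering resonances of a finite chain to the band structure of the infinite chain without passing to the capacitance limit. By Theorem \ref{thm:contrast}, the limits $n\to\infty$ and $\delta\to0$ give the same density of states in either order, provided that only the long-lived resonances are counted. Theorem \ref{thm:gap} identifies the depth at which other resonances enter.

Our results are restricted to chains and to regular frequencies. They do not cover bound states in the continuum or the points where a band crosses the light line. They also say nothing about resonances at a fixed distance from the real axis. For two-dimensional screens, the number of guided channels at the edge grows with the size of the array, so there is no reduction of fixed size. The corresponding problem is not settled here.

\appendix
\section{The capacitance limit}\label{app}

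Write $\widehat G=\Theta\widehat V\Theta^*$, where $\widehat V:H^1(D)^*\to H^1(D)$ is given by \eqref{eq:symbol} with $V_0$ and $k$ in place of $G_0$ and $K$. Let $\chi_i$ be the indicator function of $D_i$. At $\omega=0$ and real $\alpha\ne0$, the charge $\widehat V^{-1}\chi_j$ generates the quasi-periodic potential that equals $\chi_j$ on $D$. So $\widehat C^\alpha_{ij}=\langle\chi_i,\widehat V^{-1}\chi_j\rangle$. The splitting of the logarithmic rank-one term below was used in the static case in \cite{ABQU}.

\begin{lem}\label{lem:cap}
The matrix $\mathcal C^\alpha$ has a limit $\mathcal C^0$ as $\alpha\to0$, and $\mathcal C^0=0$ if $N=1$. Let $\mathcal K\subset\{|\Im\kappa|<\Re\kappa\}$ be compact, with $\kappa^2$ never an eigenvalue of $\mathcal C^0$. There is $\alpha_0>0$ such that the following holds for small $\delta$ and $\omega=\sqrt\delta\,\kappa$.
\begin{enumerate}
\item[(a)] For $\kappa\in\mathcal K$, the inverse $A^{-1}$ exists and is bounded on the complex disc $|\alpha|\le\alpha_0$ with the cuts removed.
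\item[(b)] For $\alpha$ in a complex neighbourhood of $[\alpha_0/2,2\pi-\alpha_0/2]$ and $\kappa$ in any fixed compact subset of $\mathbb C\setminus\{0\}$, the symbol is equivalent to an analytic $N\times N$ matrix. This matrix converges uniformly to $\mathcal C^\alpha-\kappa^2$ as $\delta\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega=0$, let $\alpha\ne0$ be real, and put $u=(-\Delta_\alpha)^{-1}\varphi$. Functions in $H^1(D)$ have bounded extensions with compact support in $Y$. Hence $\langle\varphi,\widehat V\varphi\rangle=\|\nabla u\|_{L^2(Y)}^2\ge c\|\varphi\|^2$, uniformly in $\alpha$.

Now let $(\alpha,\omega)\to0$ off the cuts, and regard $e_\pm=e^{\pm i\omega x_1}$ as elements of $H^1(D)$. As in Lemma \ref{lem:symbol}(c),
\[
\widehat V=V_*+\ell_+e_+e_-^T+\ell_-e_-e_+^T+o(1),\qquad\Re\ell_\pm\to+\infty,
\]
for a fixed operator $V_*$. One of $|\omega\pm\alpha|$ is at least $|\omega|$, so one of $\ell_\pm$, say $\ell_-$, is $O(\log(1/|\omega|))$. Since $e_+-e_-=O(|\omega|)$, it follows that $\widehat V=V_*+(\ell_++\ell_-)e_+e_-^T+o(1)$.

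The first paragraph shows that $V_*$ is coercive on charges of total mass zero. So $\left(\begin{smallmatrix}V_*&1\\ 1^T&0\end{smallmatrix}\right)$ is invertible. As in Lemma \ref{lem:branch}, $\widehat V^{-1}$ converges to the upper left block of its inverse, which annihilates the function $1$. This proves the statements about $\mathcal C^0$. In the region of (b), $\widehat V^{-1}$ converges uniformly to its static value as $\omega\to0$.

In both regions, $A$ is therefore equivalent to
\[
M=\widehat V^{-1}+\Theta^*W\Theta=\widehat V^{-1}+(\delta^{-1}-1)\nabla^*\nabla-\kappa^2v_b^{-2}+O(\delta),
\]
and $A^{-1}=W-W\Theta M^{-1}\Theta^*W$. On functions with zero mean in each $D_i$, the Poincar\'e inequality shows that $M$ is coercive with constant $c/\delta$. The Schur complement on the span of the $\chi_i$ is thus
\[
\langle\chi_i,\widehat V^{-1}\chi_j\rangle-\kappa^2v_b^{-2}|D_i|\delta_{ij}+O(\delta).
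\]
This gives (b). It also gives (a) when $\alpha_0$ and $\delta$ are small.
\end{proof}

For crystals, the monotonicity of the band under reflection symmetry is proved in \cite{AFJQU}. We need the following version for chains.

\begin{lem}\label{lem:mono}
If $N=1$ and $D$ is symmetric about $x_1=1/2$, then $\partial_\alpha\widehat C^\alpha>0$ on $(0,\pi)$ and $\partial_\alpha^2\widehat C^\alpha<0$ at $\alpha=\pi$.
\end{lem}

\begin{proof}
The number $\widehat C^\alpha$ is the least Dirichlet energy in $Y$ of an $\alpha$-quasi-periodic function $u$ that equals $1$ on $D$. By uniqueness, the minimiser satisfies $u(1-x_1,x_\perp)=\overline{u(x)}$. Put $t=\tan^2(\alpha/2)$ and write $u=u_1+i\sqrt t\,u_2$ on $Y_+=(1/2,1)\times\R^2$. Then
\[
\widehat C^\alpha=2\min\int_{Y_+}|\nabla u_1|^2+t|\nabla u_2|^2.
\]
The minimum is over real $H^1$ pairs with $(u_1,u_2)=(1,0)$ on $D$, $u_2=0$ on $x_1=1/2$, and $u_1=u_2$ on $x_1=1$. This is a concave, non-decreasing, analytic function of $t>0$. It is not constant, because it tends to $0$ as $t\to0$. So its derivative is positive.

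Let $u_0$ be the minimiser at $\alpha=\pi$. It is real and vanishes on $x_1=1$. By unique continuation, its normal derivative there is not identically zero. So there is a smooth $\psi$, supported near this plane, with $\int_{Y_+}\nabla u_0\cdot\nabla\psi<0$. For small fixed $s>0$, the pair $(u_0+s\psi/t,\,s\psi/t)$ gives $\widehat C^\alpha\le\widehat C^\pi-c\cot^2(\alpha/2)$ for $t\ge1$. This proves the second claim.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABQU} H. Ammari, S. Barandun, J. Qiu and A. Uhlmann. Long-range interactions and Anderson localisation for one-dimensional high-contrast resonator chain. arXiv:2607.04971, 2026.
\bibitem{ADHrev} H. Ammari, B. Davies and E. O. Hiltunen. Functional analytic methods for discrete approximations of subwavelength resonator systems. \emph{Pure Appl. Anal.} 6, 2024.
\bibitem{ADH} H. Ammari, B. Davies and E. O. Hiltunen. Spectral convergence in large finite resonator arrays: the essential spectrum and band structure. \emph{Bull. Lond. Math. Soc.} 57, 2025; arXiv:2305.16788.
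\bibitem{AFJQU} H. Ammari, X. Fu, W. Jing, J. Qiu and A. Uhlmann. Anderson localisation in infinite and finite resonator crystals with long-range interactions. arXiv:2611.03286, 2026.
\bibitem{AG} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang. Exponential improvement in photon storage fidelities using subradiance and ``selective radiance'' in atomic arrays. \emph{Phys. Rev. X} 7, 031024, 2017.
\bibitem{BG} F. Barra and P. Gaspard. Scattering in periodic systems: from resonances to band structure. \emph{J. Phys. A} 32, 1999.
\bibitem{Bl} G. S. Blaustein, M. I. Gozman, O. Samoylova, I. Ya. Polishchuk and A. L. Burin. Guiding optical modes in chains of dielectric particles. \emph{Opt. Express} 15, 2007.
\bibitem{BW} A. B\"ottcher and H. Widom. Szeg\H{o} via Jacobi. \emph{Linear Algebra Appl.} 419, 2006.
\bibitem{GS} I. C. Gohberg and E. I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.} 13, 1971.
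\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1976.
\bibitem{Klopp} F. Klopp. Resonances for large one-dimensional ``ergodic'' systems. \emph{Anal. PDE} 9, 2016; arXiv:1210.1000.
\bibitem{LP} P. D. Lax and R. S. Phillips. Decaying modes for the wave equation in the exterior of an obstacle. \emph{Comm. Pure Appl. Math.} 22, 1969.
\bibitem{MN} H. D. Maniar and J. N. Newman. Wave diffraction by a long array of cylinders. \emph{J. Fluid Mech.} 339, 1997.
\bibitem{Mu} N. I. Muskhelishvili. \emph{Singular Integral Equations}. Noordhoff, 1953.
\bibitem{Sj} J. Sj\"ostrand. Weyl law for semi-classical resonances with randomly perturbed potentials. \emph{M\'em. Soc. Math. Fr.} 136, 2014; arXiv:1111.3549.
\bibitem{TLP} I. Thompson, C. M. Linton and R. Porter. A new approximation method for scattering by long finite arrays. \emph{Quart. J. Mech. Appl. Math.} 61, 2008.
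\bibitem{Trinh} T. P. Trinh. Resonances for 1D half-line periodic operators: I. Generic case. Preprint, 2015.
\bibitem{ZM} Y.-X. Zhang and K. M\o lmer. Subradiant emission from regular atomic arrays: universal scaling of decay rates from the generalized Bloch theorem. \emph{Phys. Rev. Lett.} 125, 253601, 2020.
\end{thebibliography}
\end{document}
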